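\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\begin{center}
{\bf TIGHTNESS AND GLOBAL NORMAL FORMS\\ OF INVARIANT CONTACT STRUCTURES}
\end{center}
\begin{center}
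Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every homogeneous contact metric manifold is tight, in any dimension. In particular, a left invariant contact structure on a Lie group is never overtwisted. We also give global normal forms for all contact Lie groups. If the Reeb flow is not periodic, the group is strictly contactomorphic to the jet space $J^1(K\times\R^m)$, where $K$ is a maximal compact subgroup. If it is periodic, the group is an explicit model built from $K$, a subgroup $S^1$, $SU(2)$ or $SO(3)$, and a representation of that subgroup. As a consequence, every simply connected symplectic Lie group is symplectomorphic to a cotangent bundle.\footnote{{\it Mathematics Subject Classification}: 53D10, 53D35, 53D20, 53C30, 22E15.\\ {\it Key words and phrases}: contact Lie group, tight contact structure, homogeneous contact metric manifold, symplectic induction.}
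\end{abstract}

\section{Introduction-Summary}

A contact structure is either overtwisted or tight \cite{BEM}. The overtwisted ones obey an h-principle. They exist on all Lie groups of odd dimension $\geq3$, which completes Gromov's existence theorem for the non-compact ones \cite{Gr}. Left invariant contact structures are much scarcer. Boothby and Wang \cite{BW} showed that a semi-simple group can carry one only in dimension $3$. Diatta \cite{Di} constructed many such {\it contact Lie groups}, found obstructions from Riemannian geometry, and listed their Lie algebras in low dimensions. From dimension $7$ on, these Lie algebras come in continuous families.

Two basic questions concern the contact manifolds obtained in this way. Are they tight, and which contact manifolds are they? Bellini \cite{Be} proved tightness for Lie groups of dimension $3$. For simply connected solvable groups, an answer can be drawn from the global Darboux coordinates on coadjoint orbits \cite{Pe}. Compact homogeneous contact manifolds are fillable, hence tight. As far as we know, both questions were open for general Lie groups of dimension $\geq5$. We answer them here, and we answer the first for all homogeneous contact metric manifolds.

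In Section \ref{s:red} we reduce an invariant contact form to a compact group, a representation and an elliptic coadjoint orbit (Theorem \ref{t:normal}). The algebraic steps are those of the orbit method of Pukanszky and Duflo \cite{Du}, in the symplectic form of \cite{DET}. We combine them with Mostow's fibration \cite{Mo}, so that only compact groups remain.

Section \ref{s:class} gives the list of models for contact Lie groups (Theorem \ref{t:class}). For example, a simply connected unimodular contact Lie group other than $SU(2)$ is determined, as a contact manifold, by its dimension and its maximal compact subgroup (Corollary \ref{c:unimod}). We deduce an obstruction to existence, the tightness of contact Lie groups, and analogous normal forms for symplectic Lie groups and contractible homogeneous spaces.

Section \ref{s:tight} proves that a contact form invariant under a transitive group with compact isotropy is tight (Theorem \ref{t:tight}). The difficulty is that these manifolds are usually neither compact nor contained in the boundary of an evident filling. We show that each compact piece, multiplied by a large ball, embeds in a closed Boothby--Wang manifold.

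\vskip 2truemm
\noindent{\bf Some preliminaries and notations.}
The Lie algebras of $G,K,\dots$ are written $\cG,\cK,\dots$, and $\rad\cG$ is the solvable radical. For $\lambda\in\cG^*$, let $\lambda^+=\langle\lambda,g^{-1}dg\rangle$ and $\partial\lambda(x,y)=-\lambda([x,y])$. The coadjoint action is written $g\lambda$, and the annihilator of a subspace $\cQ$ is $\cQ^o$. A contactomorphism is {\it strict} if it preserves the contact forms.

A manifold with a $G$-invariant contact form $\alpha$ has the moment map $\langle\Phi,x\rangle=\alpha(x)$. Accordingly, Hamiltonian $G$-spaces have equivariant moment maps with $i_x\omega=-d\langle\Phi,x\rangle$. In both settings, $\cong$ preserves forms, actions and moment maps. A symplectic module $W$ carries the Liouville form $\beta_W=\frac12\omega(w,dw)$ and the quadratic moment map $\Phi_W$. A {\it prequantization} of $(Y,\omega)$ is a principal $\R$-bundle or circle bundle with a connection form $\alpha$ of curvature $\omega$.

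Let $Q\subset G$ be a closed subgroup and $Z$ a Hamiltonian or contact $Q$-space. The {\it induced} $G$-space is the reduction of $T^*G\times Z$ by $Q$:
$$\Ind_Q^GZ=\{(g,\mu,z)\in G\times\cG^*\times Z:\ \mu|_{\cQ}=\Phi(z)\}/Q .$$
Its form is $\langle\mu,g^{-1}dg\rangle+\alpha$ in the contact case, and $d\langle\mu,g^{-1}dg\rangle+\omega$ in the symplectic case. Reduction in stages gives, for $C\subset Q$ and a $Q$-module $W$,
\begin{equation}\label{e:stages}
\Ind_Q^G(W\times\Ind_C^QZ)\cong\Ind_C^G(W\times Z).
\end{equation}
Let $C\subset K$ be compact groups and $N=K/C$. Choose a $K$-invariant connection $A$ on $K\to N$. In the contact case,
\begin{equation}\label{e:coupling}
\Ind_C^KZ=T^*N\times_N(K\times_CZ),\quad\text{with the form }\ \theta_N+\langle\Phi,A\rangle+\alpha,
\end{equation}
where $\theta_N$ is the canonical form. The symplectic case is analogous.

We use Mostow's theorem \cite{Mo} in the following form. {\it Let $Q$ be a closed connected subgroup of a connected Lie group $G$, and let $K'\subset K$ be maximal compact subgroups of $Q$ and $G$. Then $G/Q$ is $K$-equivariantly diffeomorphic to a vector bundle $K\times_{K'}E$, with zero section $K/K'$.}

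An overtwisted disc is compact and contractible. So a contact manifold is tight if its universal cover is. By Gray's argument on a compact set, a member of a smooth family of contact forms is tight if it is a limit of tight members. We need two deeper facts, in dimensions $\geq3$.
\begin{itemize}
\item[(T1)] The convex boundary of a compact symplectic manifold is tight. For Liouville domains this is due to Gromov and Eliashberg in dimension $3$, and follows from \cite{Ni,BEM} in higher dimensions. The general case is proved in \cite{SSZ}.
\item[(T2)] If $(X,\alpha)$ is overtwisted, then so is $(X\times\C,\alpha+\beta_\C)$ \cite{CMP}.
\end{itemize}

\section{Reduction of homogeneous contact manifolds}\label{s:red}

Let $G$ be a connected Lie group and $\lambda\in\cG^*$. Let $D$ be the identity component of the stabilizer of $\lambda$. We write $Y(G,\lambda)$ for the Hamiltonian space $G/D$, with the form induced by $d\lambda^+$ and the moment map $gD\mapsto g\lambda$.

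If $H$ is connected, an invariant contact form on $X=G/H$ pulls back to some $\lambda^+$ on $G$. Then $H$ is a normal subgroup of codimension $1$ in $D$, and $X\to Y(G,\lambda)$ is a prequantization with group $D/H$. So we begin with $Y(G,\lambda)$.

Below, $Q$ is a closed connected subgroup containing $D$. We put $\lambda'=\lambda|_\cQ$, and $D'\supset D$ is the identity component of the stabilizer of $\lambda'$ in $Q$. We call $Q$ {\it admissible} if, for all maximal compact subgroups $K'\subset K$ of $Q$ and $G$, there is a symplectic $K'$-module $W$ with
\begin{equation}\label{e:adm}
Y(G,\lambda)\cong\Ind_{K'}^K\big(W\times Y(Q,\lambda')\big)\quad\text{as $K$-spaces}.
\end{equation}

\begin{lemma}\label{l:puk}
If $D'$ is transitive on $\lambda+\cQ^o$, then $Q$ is admissible.
\end{lemma}

\begin{proof}
Put $Z=Y(Q,\lambda')$. The space $\Ind_Q^GZ=G\times_{D'}(\lambda+\cQ^o)$ is homogeneous. The stabilizer of $[1,\lambda]$ is the stabilizer of $\lambda$ in $D'$. It is connected, because $\lambda+\cQ^o$ is simply connected, so it equals $D$. Hence $\Ind_Q^GZ\cong Y(G,\lambda)$.

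Write $G/Q=K\times_{K'}E$, and choose a $K$-invariant connection on $G\to G/Q$. Parallel transport along the rays of $E$ identifies the $K\times Q$-space $G$ with $(K\times E)\times_{K'}Q$. The reduction of $T^*G\times Z$ by $Q$ is therefore the reduction of $T^*K\times T^*E\times Z$ by $K'$. This is (\ref{e:adm}) with $W=T^*E$.
\end{proof}

We call a solvable ideal $\cA$ {\it reducing} if $\lambda([\cG,\cA])\neq0$ and one of the following holds.
\begin{itemize}
\item[(a)] $\lambda([\cA,\cA])=0$.
\item[(b)] The nullspace $\cA^\flat$ of $\partial\lambda|_\cA$ is an ideal of $\cG$ containing $[\cA,\cA]$, and $\lambda([\cG,\cA^\flat])=0$.
\end{itemize}
These conditions depend only on $\lambda|_\cA$.

\begin{lemma}\label{l:step}
A reducing ideal exists unless $\lambda([\cG,\rad\cG])=0$. If $\cA$ is reducing, let $Q$ be the identity component of the stabilizer of $\lambda|_\cA$. Then $Q$ is a proper admissible subgroup, and $\cD'=\cD+(\cA\cap\cQ)$.
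\end{lemma}

\begin{proof}
Take $\cA$ minimal among the solvable ideals not contained in $\cD$. Then $[\cA,\cA]\subset\cD$, and so $[\cA,\cA]\subset\cA^\flat$. For $x\in\cA^\flat$, $x'\in\cA$ and $y\in\cG$,
$$\lambda([[y,x],x'])=\lambda([y,[x,x']])-\lambda([x,[y,x']])=0 .$$
Thus $\cA^\flat$ is an ideal. Either $\cA^\flat=\cA$, which is (a), or $\cA^\flat\subset\cD$, which is (b).

Now let $\cA$ be any reducing ideal. We have $\cQ^o=\cA\lambda\neq0$, so $Q\neq G$.

In case (a), $\cA\subset\cD'$ and $\exp(x)\lambda=\lambda+x\lambda$ for $x\in\cA$. So $\exp\cA$ is transitive on $\lambda+\cQ^o$. Lemma \ref{l:puk} applies, and $\cD'=\cD+\cA$.

In case (b), $W=\cA/\cA^\flat$ is a symplectic $G$-module for $\partial\lambda$. The ideal $\cA^\flat$ acts trivially on $Y=Y(G,\lambda)$, so the vector group $W$ acts on $Y$. The moment map $\Psi:Y\to\cA^*$ takes its values in the affine space $\mathcal W$ of forms that agree with $\lambda$ on $\cA^\flat$. The group $W$ acts on $\mathcal W$ simply transitively, by translations. In particular $\mathcal W$ is a simply connected $G$-orbit, and its isotropy group is $Q$.

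Let $Y'=Q/D$ be the fibre of $\Psi$ through the base point. The map $W\times Y'\to Y$, $(w,y)\mapsto w\cdot y$, is a $Q$-equivariant diffeomorphism. The orbits of $W$ are symplectically orthogonal to the fibres of $\Psi$, so this map is symplectic. It respects the moment maps of $Q$, since they agree at $w=0$. As $Y'$ is symplectic, $D'=D$. Finally $K$ has a fixed point in $\mathcal W$, so it is conjugate to a subgroup of $Q$. Hence $K=K'$, and (\ref{e:adm}) holds.
\end{proof}

Iterating Lemma \ref{l:step} gives a {\it chain}
$$G=G_0\supset G_1\supset\dots\supset G_r\supset D,\qquad \lambda([\cG_r,\rad\cG_r])=0,$$
with reducing ideals $\cA_i\subset\cG_i$ for $i<r$. Let $\cS=\cG_r/\rad\cG_r$, identified with its dual by the Killing form. The restriction of $\lambda$ to $\cG_r$ is the sum of a character and an element $\sigma\in\cS$. We call $\sigma$ the {\it core} of $\lambda$ for this chain. The space $Y(G_r,\lambda)$ covers the orbit of $\sigma$.

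The subspace $\cB=\cA_0+\dots+\cA_{r-1}+\rad\cG_r$ is a solvable subalgebra normalized by $G_r$. Hence $\cB\cap\cG_r=\rad\cG_r$. The last assertion of Lemma \ref{l:step} now shows that
\begin{equation}\label{e:cent}
\text{the centralizer of $\sigma$ in $\cS$ is the image of $\cD$.}
\end{equation}

\begin{lemma}\label{l:perturb}
Let $\lambda$ define an invariant contact form on $G/H$, where $H$ is connected and $Ad(H)$ is compact. Then $\lambda$ is a limit of forms which define invariant contact forms on $G/H$ and have a semi-simple core.
\end{lemma}

\begin{proof}
The centralizer $\cZ$ of $H$ in $\cS$ is reductive in $\cS$ and contains $\sigma$. So semi-simple elements are dense in $\sigma+[\cZ,\cZ]$. An element $\epsilon\in[\cZ,\cZ]$, seen as a form on $\cG_r$, is $H$-invariant and vanishes on $\cH+\rad\cG_r$. Extend it to $\cG$ so that it vanishes on $\cB$, linearly in $\epsilon$, and average over $Ad(H)$. For small $\epsilon$, the form $\lambda+\epsilon$ defines an invariant contact form on $G/H$. It agrees with $\lambda$ on $\cB$, so it has the same chain. Its core is $\sigma+\epsilon$.
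\end{proof}

An {\it elliptic orbit} is the orbit of an element with purely imaginary eigenvalues which is semi-simple, in a semi-simple Lie algebra. It retracts onto a flag manifold, so it is simply connected. A point counts as an elliptic orbit.

\begin{theorem}\label{t:normal}
Let $G$ and $H$ be connected. Suppose that $X=G/H$ has an invariant contact form with a semi-simple core. Then there are a maximal compact subgroup $K\subset G$, a closed connected subgroup $C\subset K$ and a symplectic $C$-module $W$ such that
$$X\cong\Ind_C^K(W\times X_0)\quad\text{as contact $K$-spaces}.$$
Here $X_0$ is a $C$-equivariant prequantization, with group $D/H$, of an elliptic orbit $Y_0$ on which $C$ acts by inner automorphisms.

If $H$ is trivial, one can take for $Y_0$ a point, or a $2$-sphere on which $C$ is transitive.
\end{theorem}

\begin{proof}
Write $\sigma=\sigma_h+\sigma_e$, with commuting hyperbolic and elliptic parts. Let $\cP=\mathcal L\oplus\mathcal N$ be the parabolic subalgebra of $\cS$ given by the zero and positive eigenvalues of $ad_{\sigma_h}$. Let $G_{r+1}\subset G_r$ be the connected subgroup corresponding to $\cP$. It is closed, and its Lie algebra contains the stabilizer of $\lambda|_{\cG_r}$.

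The operator $ad_\sigma$ is invertible on $\mathcal N$, so $\exp(ad_{\mathcal N})\sigma=\sigma+\mathcal N$. Moreover $\mathcal N$ is the annihilator of $\cP$. By Lemma \ref{l:puk}, $G_{r+1}$ is admissible in $G_r$. The space $Y_0=Y(G_{r+1},\lambda)$ is the elliptic orbit of the component of $\sigma_e$ in $[\mathcal L,\mathcal L]$.

Choose maximal compact subgroups $C=K_{r+1}\subset K_r\subset\dots\subset K_0=K$ of the groups $G_i$. By (\ref{e:adm}) and (\ref{e:stages}),
\begin{equation}\label{e:Y}
Y:=Y(G,\lambda)\cong\Ind_C^K(W\times Y_0).
\end{equation}

If $H$ is trivial, then $\dim\cD=1$. By (\ref{e:cent}), the complexification of $\cS$ has rank at most $1$. So $Y_0$ is a point, a hyperbolic plane or a sphere. A hyperbolic plane is equivariantly symplectomorphic to $\C$ under the rotations about a point. In that case we absorb it into $W$, and keep the constant part of its moment map on a point $Y_0$. In the case of a sphere, $G_{r+1}$ has a compact Levi subgroup, so $C$ is transitive on $Y_0$.

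It remains to lift (\ref{e:Y}). By (\ref{e:coupling}), $Y$ is a $K$-equivariant vector bundle over $Y_1=K\times_CY_0$. Let $X_0$ be the restriction of $X\to Y$ to $Y_0$. Both $X$ and $\Ind_C^K(W\times X_0)$ are equivariant prequantizations of $Y$, with the same moment map. Over $Y_1$ both equal $K\times_CX_0$. Their connection forms agree there, since they agree on $X_0$ and on the $K$-orbits.

Extend this identification by parallel transport along the rays of $Y\to Y_1$. The difference of the two connection forms is then a closed $1$-form on $Y$. It vanishes on the radial vector field and on $Y_1$, so it is zero.
\end{proof}

\section{On the classification problem for contact Lie groups}\label{s:class}

The Reeb orbits of a contact Lie group $(G,\eta^+)$ are the left cosets of $D=\exp\R\xi$, where $\xi$ is the Reeb vector. So either all of them are periodic, or none is.

\begin{theorem}\label{t:class}
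Let $(G,\eta^+)$ be a connected contact Lie group of dimension $2n+1$, and let $K$ be a maximal compact subgroup.

(1) If the Reeb flow is not periodic, then $(G,\eta^+)$ is strictly contactomorphic to $J^1(K\times\R^m)$ with its canonical form, where $m=n-\dim K$.

(2) If it is periodic, then $(G,\eta^+)$ is strictly contactomorphic to
$$\{(k,\mu,w)\in K\times\cK^*\times W:\ \mu|_\cC=\eta_0+\Phi_W(w)\},\qquad\alpha=\langle\mu,k^{-1}dk\rangle+\beta_W .$$
Here $C\subset K$ is isomorphic to $S^1$, $SU(2)$ or $SO(3)$, $\eta_0$ is a contact form on $\cC$, and $W$ is a symplectic $C$-module.

In both cases the contactomorphism commutes with the left action of $K$.
\end{theorem}

\begin{proof}
We have $\cG\eta=\xi^o$ and $\eta(\xi)=1$. So every form near $\eta$ equals $t\,g\eta$ for some $t>0$ and $g\in G$. Chains are insensitive to scaling, and $(g\eta)^+$ is a right translate of $\eta^+$. By Lemma \ref{l:perturb}, we may therefore assume that $\eta$ has a semi-simple core. Maximal compact subgroups are conjugate, so the choice of $K$ does not matter.

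Apply Theorem \ref{t:normal}. The group $C$ acts freely on the connected manifold $X_0$, because $K$ acts freely on $G$. There are three cases.

If $Y_0$ is a point and $D\cong\R$, then $X_0=\R$ and $C$ is trivial. So $G\cong T^*K\times W\times\R$. On $W=T^*\R^m$, the form $\beta_W$ differs from the canonical form by an exact form. This gives (1).

If $Y_0$ is a point and $D\cong S^1$, then $X_0$ is a circle. The group $C$ is not trivial. Otherwise $K$ would act freely on $G/D$ by (\ref{e:Y}), although it contains a conjugate of $D$. So $C=S^1$ is simply transitive on $X_0$.

If $Y_0$ is a sphere, then $\dim C\geq3=\dim X_0$. So $C$ is $SU(2)$ or $SO(3)$, it is simply transitive on $X_0$, and $D$ is a circle.

In the last two cases $X_0=(C,\eta_0^+)$. The slice $\{z=1\}$ in the definition of $\Ind_C^K(W\times C)$ is the model (2).
\end{proof}

A dimension count in these models gives an obstruction to existence.

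\begin{corollary}
A connected contact Lie group satisfies $\dim G\geq2\dim K-3$. If its Reeb flow is not periodic, then $\dim G\geq2\dim K+1$.
\end{corollary}

\begin{corollary}\label{c:unimod}
Let $G$ be a simply connected contact Lie group. If $G$ is solvable, it is strictly contactomorphic to the standard $\R^{2n+1}$. If $G$ is unimodular and different from $SU(2)$, it is strictly contactomorphic to $J^1(K\times\R^m)$.
\end{corollary}

\begin{proof}
If $G$ is solvable or equals $\widetilde{SL}(2,\R)$, then $K$ is trivial. In the other unimodular cases, $ad_\xi$ is nilpotent by a theorem of Garrone \cite[Theorem 1.1]{Ga}. If $D$ were a circle, $ad_\xi$ would also be semi-simple, and $D$ would be central. A simply connected group has no central circle.
\end{proof}

\begin{example}\rm
The simply connected solvable groups in the lists of \cite{Di}, including the continuous families, all give the standard contact structure. The special affine group $\R^k\rtimes SL(k,\R)$, $k\geq2$, is a contact Lie group \cite{Di}. It is unimodular with trivial centre, so $ad_\xi$ is nilpotent and nonzero. Every left invariant contact form therefore turns it into $J^1(SO(k)\times\R^{k-1})$. The group $PSL(2,\R)$ is $J^1(S^1)$ when $\xi$ is hyperbolic. When $\xi$ is elliptic, it is the model (2) with $K=C=S^1$ and $W=\C$.
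\end{example}

The next result is a special case of Theorem \ref{t:tight}. Its direct proof needs (T1) only for Liouville domains.

\begin{corollary}\label{c:tight}
Every compact subset of a connected contact Lie group embeds in the boundary of a Liouville domain. In dimension $\geq3$, every left invariant contact structure is tight, and so is the structure it induces on any quotient $\Gamma\backslash G$ by a discrete subgroup.
\end{corollary}

\begin{proof}
Write $G\cong\Ind_C^K(W\times X_0)$ as above. If $X_0=\R$, replace it by a circle long enough for the given compact set to embed. Then $X_0$ is a level $\{\rho_0=1\}$ in the Liouville $C$-manifold $F_0=\C$, $\C^2$ or $T^*S^2$. Here $\rho_0$ is a multiple of $|z|^2$, or of the fibre norm.

The manifold $F=\Ind_C^K(W\times F_0)$ inherits a Liouville form. Its Liouville flow multiplies $\mu$, $|w|^2$ and $\rho_0$ by $e^t$. So the smooth proper function $\rho=|\mu|^2+|w|^4+\rho_0^2$, defined with invariant norms, gives a Liouville domain $\{\rho\leq1\}$. Flowing along the Liouville field identifies the contact manifold $\{\rho_0=1\}=\Ind_C^K(W\times X_0)$ with the open subset $\{\rho=1,\ \rho_0>0\}$ of its boundary. Now apply (T1).
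\end{proof}

\begin{corollary}
A simply connected symplectic Lie group is symplectomorphic to $T^*(K\times\R^m)$, where $K$ is a maximal compact subgroup.
\end{corollary}

\begin{proof}
Its simply connected central extension by the symplectic cocycle is a contact Lie group. The Reeb subgroup is the central $\R$, and the maximal compact subgroups are isomorphic. Divide the model (1) by the Reeb flow.
\end{proof}

No hypothesis on the isotropy is needed in the contractible case.

\begin{proposition}
A contractible homogeneous symplectic manifold is symplectomorphic to $\R^{2n}$. A contractible manifold with a contact form invariant under a transitive Lie group is strictly contactomorphic to the standard $\R^{2n+1}$.
\end{proposition}

\begin{proof}
After a central extension, the symplectic manifold is some $Y(G,\lambda)$. By (\ref{e:adm}) and (\ref{e:stages}) it equals $\Ind_C^K(W\times Y_r)$, where $Y_r=Y(G_r,\lambda)$. By Mostow's theorem, a compact connected subgroup has a fixed point on a contractible homogeneous space. So $C=K$, and the manifold is $W\times Y_r$.

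The space $Y_r$ is a product of contractible covers of orbits of simple Lie algebras. Let $\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition of one of them. Its orbit contains an element centralized by $[\mathfrak k,\mathfrak k]$. Since $\mathfrak p$ is an irreducible $\mathfrak k$-module, this element lies in the centre of $\mathfrak k$, unless the algebra is $sl(2,\R)$. So each factor is a point, a Hermitian symmetric space of non-compact type, or a plane of infinite area. These are standard, by \cite{Mc} and \cite{GS}.

In the contact case the group $D/H$ is not a circle, since a circle cannot act freely on a contractible manifold. So the manifold is the $\R$-prequantization of $\R^{2n}$.
\end{proof}

\section{Invariant contact structures and Riemannian geometry}\label{s:tight}

A contact metric manifold is {\it homogeneous} if the isometries preserving the contact form act transitively. They form a Lie group with compact isotropy. Here is our main result.

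\begin{theorem}\label{t:tight}
Let a connected Lie group $G$ act transitively on a manifold $X$ of dimension $\geq3$, preserving a contact form. Suppose that the isotropy group is compact, or that the Levi subalgebra of $\cG$ is compact. Then the contact structure is tight, and it remains tight on every covering of $X$.

In particular, every homogeneous contact metric manifold of dimension $\geq3$ is tight, and so is every contact manifold covered by one.
\end{theorem}

\begin{remark}\rm
The proof applies to every invariant contact form on a simply connected homogeneous space whose core is semi-simple. We do not settle the case of a non-compact isotropy group and a core with a nonzero nilpotent part.
\end{remark}

Two ends of the model $\Ind_C^K(W\times X_0)$ have to be closed: that of $W\times X_0$ and that of $T^*(K/C)$.

\subsection{Closing the fibre}

We use the following theorem. It is due to Kronheimer \cite{Kr} for regular $\tau$, and to Biquard \cite{Bi} and Kovalev \cite{Ko} in general.

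Let $U$ be a compact semi-simple group and $\tau\in\cU$. Consider the solutions $T=(T_1,T_2,T_3):[0,\infty)\to\cU^3$ of Nahm's equations, $\dot T_1=[T_2,T_3]$ and its cyclic permutations. Let $\mathcal M$ be the set of those that converge exponentially to a point of $U\tau\times\{0\}\times\{0\}$. {\it Then $\mathcal M$ is a hyperk\"ahler quotient of the flat space of quadruples $(T_0,T)$. The map $T\mapsto T_1(0)+iT_2(0)$ is a diffeomorphism onto the complex orbit $U_\C\tau$. It carries the K\"ahler form
$$\omega_1=\int_0^\infty\big(dT_0\wedge dT_1+dT_2\wedge dT_3\big)$$
to a nonzero multiple of the real part of the Kirillov--Kostant form.}

Real orbits are found in $\mathcal M$ by means of an involution, as in Vergne's work on nilpotent orbits \cite{Ve}.

\begin{lemma}\label{l:nahm}
Let a compact group $C$ act by inner automorphisms on an elliptic orbit $Y_0$. There is a proper $C$-invariant function $E\geq0$ on $Y_0$ that vanishes somewhere and generates a circle action of period $2\pi$. This action is free on $\{E>0\}$ and trivial on $\{E=0\}$.
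\end{lemma}

\begin{proof}
Choose a Cartan decomposition $\mathfrak k\oplus\mathfrak p$ of the ambient Lie algebra such that $C$ acts through $\exp(ad_{\mathfrak k})$. Let $\vartheta$ be the Cartan involution, and take $\tau\in Y_0\cap\mathfrak k$ and $\cU=\mathfrak k\oplus i\mathfrak p$.

The map $\iota(T)=(\vartheta T_1,-\vartheta T_2,-\vartheta T_3)$ is an involution of $\mathcal M$. Its fixed set corresponds to $U_\C\tau\cap(\mathfrak k\oplus\mathfrak p)$. The component of $\tau$ in this set is $Y_0$, and $\omega_1$ restricts there to a nonzero multiple of the orbit form.

The rotations of $(T_2,T_3)$ preserve $\omega_1$ and commute with $U$ and $\iota$. So they act on $Y_0$. After reversing their direction if necessary, they are generated by a positive multiple $E$ of
$$\int_0^\infty\big(|T_2|^2+|T_3|^2\big)\,dt .$$
A nontrivial rotation fixes $T$ exactly when $T_2=T_3=0$.

It remains to see that $E$ is proper. The three functions $|T_j|^2$ have the same derivative. Put $u=|T_2|$. Then $|T_3|=u$ and $|T_1|^2=|\tau|^2+u^2$, so $|\dot u|\leq c\,u(|\tau|+u)$ for some constant $c$. If $u(0)\geq1$, it follows that $u\geq u(0)/2$ on an interval of length $c'/u(0)$. Hence $E\geq c''u(0)$. The sublevel sets of $E$ are thus bounded, and $Y_0$ is closed.
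\end{proof}

\begin{lemma}\label{l:cut}
Let $W$ and $X_0\to Y_0$ be as in Theorem \ref{t:normal}, with structure group $\R/2\pi\Z$. Every compact subset of $W\times X_0$ has an invariant neighbourhood that embeds, strictly and $C$-equivariantly, in a $C$-equivariant prequantization $\bar X\to\bar Z$ of a closed symplectic manifold.
\end{lemma}

\begin{proof}
This is a contact cut \cite{Le}. Give $W$ an invariant compatible Hermitian structure. The function $\tilde E=\frac12|w|^2+E$ is proper on $W\times Y_0$. It generates a circle action which is free on $\{\tilde E>0\}$.

For an integer $c>0$, the contact Hamiltonian $\tilde E-c$ lifts this flow to $W\times X_0$. The time $2\pi$ map of the lift preserves the connection and covers the identity, so it is a constant rotation of the fibres. Over a zero of $\tilde E$ its angle is $-2\pi c$. Hence the lift is a circle action. Set
$$\bar X=\big\{(x,z)\in(W\times X_0)\times\C:\ \tilde E(x)+\tfrac12|z|^2=c\big\}/S^1 .$$
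The circle acts freely on the corresponding compact level in $W\times Y_0\times\C$. So $\bar X$ is a prequantization of the closed quotient $\bar Z$. The slice where $z$ is real and positive is a copy of $\{\tilde E<c\}$. Now take $c$ large.
\end{proof}

\subsection{Closing the base}

The next lemma uses projective approximations of classifying spaces, an idea of Serre developed by Ekedahl \cite{Ek}.

\begin{lemma}\label{l:base}
Let $C\subset K$ be compact connected Lie groups and $N=K/C$. There are a closed symplectic manifold $B$ with $[\omega_B]/2\pi$ integral, a principal $C$-bundle $P\to B$, and an isotropic embedding $N\subset B$, such that $P|_N\cong K$ and the symplectic normal bundle of $N$ is trivial.
\end{lemma}

\begin{proof}
Choose a faithful representation $K\subset SU(k)$ with a trivial summand. Then $\Gamma=C_\C\times\C^*$ is a subgroup of $GL(k,\C)$. It acts freely on the set $V^\circ$ of matrices of rank $k$ in $V=M_{k\times s}(\C)$.

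The $k\times k$ minors are $C_\C$-invariant. So $B^\circ=V^\circ/\Gamma$ is a smooth open subset of the projective variety $\mathrm{Proj}\,\C[V]^{C_\C}$. Its complement has codimension at least $s-k+1-\dim_\C\Gamma$. Fix $d>2\dim N$, and take $s$ so large that this codimension exceeds $d$. Embed the variety by a very ample bundle $\mathcal O(e)$.

A general linear section $B$ of complex dimension $d$ is a closed K\"ahler manifold contained in $B^\circ$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[II.1.2]{GM}, $\pi_i(B^\circ,B)=0$ for $i\leq d$. Reduce the structure group of $V^\circ|_B$ to $C\times S^1$, and let $P$ be the resulting $C$-bundle.

For $v\in V^\circ$, the map $g\mapsto g^{-1}v$ induces a map $N\to B^\circ$. It pulls $V^\circ$ back to the principal bundle $K\times_C\Gamma$. Deform it to a map $f:N\to B$. Then $f^*P\cong K$. Also $f^*\mathcal O(e)$ is trivial, so $f^*[\omega_B]=0$.

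The tangent bundle of $B^\circ$ is the quotient of the bundle associated with $V$ by the adjoint bundle. The bundle $K\times_CV$ is trivial, because $V$ is a $K$-module. The normal bundle of $B$ is a sum of copies of $\mathcal O(e)$. Hence, in reduced complex K-theory,
$$[f^*TB]=-[K\times_C\cC_\C]=[TN\otimes\C].$$
Since $d>2\dim N$, it follows that $f^*TB\cong(TN\otimes\C)\oplus\C^{d-\dim N}$.

Gromov's h-principle for subcritical isotropic embeddings \cite{EM} now deforms $f$ to an isotropic embedding. Its symplectic normal bundle is stably trivial and has rank greater than $\dim N$, so it is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{t:tight}}

It suffices to treat the universal cover. So let $X=G/H$ be simply connected, with $H$ connected. Either $Ad(H)$ is compact, or $\cG$ has a compact Levi subalgebra. In the second case $\cS$ is compact, and every core is semi-simple. In the first case, Lemma \ref{l:perturb} and Gray's argument allow us to assume that the core is semi-simple. By Theorem \ref{t:normal},
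$$X\cong\Ind_C^K(W\times X_0).$$
The manifold $X$ fibres over $N=K/C$ with connected fibres, so $N$ is simply connected.

Suppose that $X$ contains an overtwisted disc. If $X_0$ is an $\R$-bundle, divide it by $\ell\Z$, with $\ell$ so large that the disc still embeds. After rescaling the contact form, the structure group is $\R/2\pi\Z$. The disc involves only a compact part of $W\times X_0$. By Lemma \ref{l:cut}, the manifold $X'=\Ind_C^K\bar X$ is overtwisted, for some closed prequantization $(\bar X,\alpha)\to\bar Z$. By (T2), $X'\times\C^j$ is overtwisted for every $j$.

Take $B$ and $P$ from Lemma \ref{l:base}. By Weinstein's neighbourhood theorem, a neighbourhood $\Omega$ of $N$ in $B$ is symplectomorphic to a fibrewise star-shaped neighbourhood of $N$ in $T^*N\times\C^j$, for some $j$. After shrinking $\Omega$, choose a connection $A$ on $P$ whose restriction to $\Omega$ is pulled back from the invariant connection of $K\to N$.

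For an integer $m>0$, let $(L_m,\gamma_m)$ be a prequantization of $(B,m\omega_B)$ with group $\R/2\pi\Z$. This circle acts on $\bar X$ by the Reeb flow. Consider the closed manifold
$$M_m=(P\times_BL_m)\times_{C\times S^1}\bar X,\qquad\alpha_m=\alpha+\langle\Phi,A\rangle+\gamma_m .$$
It is a principal circle bundle over $P\times_C\bar Z$, with connection form $\alpha_m$. The curvature is the sum of $m\omega_B$ and a fixed closed form which is non-degenerate on the fibres $\bar Z$. By compactness, it is symplectic for all large $m$.

Thus $M_m$ is a closed Boothby--Wang manifold. It is the convex boundary of the associated disc bundle (see \cite{NP}). By (T1), it is tight.

On the other hand, $\Omega$ is simply connected and $\omega_B$ is exact on it. So $L_m|_\Omega$ has a section along which $\gamma_m=m(\theta_N+\beta_{\C^j})$. The part of $M_m$ over $\Omega$ is then $\Omega\times_N(K\times_C\bar X)$, with the form
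$$m\,\theta_N+m\,\beta_{\C^j}+\langle\Phi,A\rangle+\alpha .$$
Dilate the fibres of $T^*N$ by $m$, and $\C^j$ by $\sqrt m$. This leaves $A$ unchanged. By (\ref{e:coupling}), it identifies the part of $M_m$ over $\Omega$ with an open subset of $X'\times\C^j$. These open subsets exhaust $X'\times\C^j$ as $m\to\infty$. So $M_m$ contains an overtwisted disc for large $m$, which is a contradiction. \qed

\end{document}
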